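\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sh}{\widehat{\Sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Fractionally Calabi--Yau posets]{Fractionally Calabi--Yau posets and automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

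\begin{document}

\begin{abstract}
We solve the problem of recognizing the fractionally Calabi--Yau incidence algebras among those of posets of order dimension at most two. This class contains all planar lattices.

To such a poset we attach an explicit automorphism of a free group, which lifts the Coxeter transformation up to sign. We prove that the minimal projective resolutions of all powers of the Serre functor are counted, letter by letter, by the iterates of this automorphism.

It follows that a connected poset in this class is fractionally Calabi--Yau precisely when the automorphism has finite outer order. The answer does not depend on the ground field, and the twisted and untwisted properties agree. When they hold, the period, the Calabi--Yau dimension and the Coxeter polynomial come from a weighted homogeneous plane curve singularity.

Finally we give infinitely many distributive lattices which have a periodic Coxeter transformation but are not fractionally Calabi--Yau.
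\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The derived category of a finite dimensional algebra $A$ of finite global dimension has a Serre functor $\nu$. The algebra is \emph{fractionally Calabi--Yau} if a positive power of $\nu$ is a shift. Path algebras of Dynkin quivers are the basic examples. Herschend and Iyama \cite{HI} introduced a twisted version of this property, showed that connected $d$-representation-finite algebras have it, and asked whether the twist can always be removed. Chan, Darp\"o, Iyama and Marczinzik \cite{CDIM} proved that the two properties are equivalent to periodicity and to twisted periodicity of the trivial extension of $A$. The question is therefore the periodicity conjecture for trivial extensions. For general self-injective algebras that conjecture has been disproved by Enomoto \cite{En}.

Incidence algebras of posets are a rich source of examples, and it is an open problem to determine which of them are fractionally Calabi--Yau (see \cite{Ch,CDIM}). The known results concern particular families, such as rectangles and triangles \cite{La2}, Tamari lattices \cite{Ro}, lattices of order ideals of cominuscule posets \cite{Go} and Cambrian lattices \cite{Kl}. Small distributive lattices have been examined by computer in \cite{CDIM}. There it is also shown that the twist can be removed for bounded posets. A necessary condition is that the Coxeter transformation is periodic, a property studied for posets by Ladkani \cite{La1}. Both \cite{CIM} and \cite{Kl} stress that the classification is wide open even within special classes of algebras.

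In this paper we treat all posets of \emph{dimension at most two}, that is, all intersections of two linear orders. A finite lattice belongs to this class if and only if it is planar \cite{BFR}. The class also contains all Young diagrams and all series-parallel posets. Its members need not be bounded or simply connected, and their global dimension can be arbitrarily large.

Such a poset is given by a permutation $w$ of $\{1,\dots,n\}$: we have $x\preceq y$ if and only if $x\le y$ and $w(x)\le w(y)$. We denote it by $X_w$. Let $F$ be the free group on $g_1,\dots,g_n$. We define automorphisms of $F$ by
\begin{equation}\label{eq.twist}
t_x(g_y)=g_x^{[w(x)>w(y)]}\;g_y\;g_x^{-[x<y]},\qquad c_w=t_1\circ t_2\circ\cdots\circ t_n ,
\end{equation}
where a bracket is $1$ if the condition inside holds and $0$ otherwise. The abelianization of $c_w$ is the map $\Phi$ induced by $\nu$ on the Grothendieck group. The map $\Phi$ only sees alternating sums of Betti numbers. Our first result is that $c_w$ sees their sums without any cancellation.

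\begin{theorem}[Theorem~\ref{thm.betti}]\label{intro.betti}
Let $k$ be a field, and let $P_1,\dots,P_n$ be the indecomposable projective modules over $kX_w$. For every $N\ge0$, the total multiplicity of $P_y$ in the minimal projective resolution of $\nu^NP_x$ is the number of letters $g_y^{\pm1}$ in the cyclic reduction of $c_w^N(g_x)$.
\end{theorem}

This allows us to answer both of the above questions for these posets.

\begin{theorem}[Theorem~\ref{thm.criterion}]\label{intro.criterion}
Assume that $X_w$ is connected and $n\ge2$. For any field $k$ the following are equivalent.
\begin{enumerate}
\item The algebra $kX_w$ is fractionally Calabi--Yau.
\item The algebra $kX_w$ is twisted fractionally Calabi--Yau.
\item The trivial extension of $kX_w$ is periodic.
\item The automorphism $c_w$ has finite order in $\Out(F)$.
\end{enumerate}
\end{theorem}

When these conditions fail, the resolutions of the $\nu^NP_x$ grow either linearly or exponentially (Proposition~\ref{prop.growth}). When they hold, the numerical invariants are very restricted.

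\begin{theorem}[Theorem~\ref{thm.weights} and Corollary~\ref{cor.bound}]\label{intro.weights}
Assume that the conditions of Theorem~\ref{intro.criterion} hold, and let $h$ be the order of $\Phi$. Then there is a reduced polynomial $f\in\mathbb{C}[z_1,z_2]$, homogeneous of degree $h$ for coprime positive weights $p$ and $q$, such that
\begin{enumerate}
\item $\Phi$ and the monodromy of $f$ have the same characteristic polynomial;
\item the Calabi--Yau dimension of $kX_w$ is $2-2(p+q)/h$.
\end{enumerate}
Moreover $h\le 2n+2$.
\end{theorem}

Thus the property is decided by the first $2n+2$ powers of $\nu$, or of $c_w$. It is not decided by the Coxeter transformation, even for distributive lattices.

\begin{theorem}[Theorem~\ref{thm.example}]\label{intro.example}
Let $a,b\ge2$ be coprime. Adjoin a new maximum to the product of two chains with $2a-1$ and $2b-1$ elements. The resulting distributive lattice has a periodic Coxeter transformation, but it is not twisted fractionally Calabi--Yau over any field.
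\end{theorem}

To prove Theorem~\ref{intro.betti} we draw the elements of $X_w$ as chords of a disc, crossing when they are comparable, and close them up to curves on a surface. Surfaces of this kind are the baskets of Rudolph \cite{Ru}. Hironaka \cite{Hi} related their homological monodromy to Coxeter elements. We show that the incidence algebra is the directed Fukaya category of these curves. The comparison of mutations with Dehn twists which we then use is due to Seidel \cite{Se1,Se2}, and the principle that the Serre functor corresponds to the total monodromy goes back to Kontsevich and Seidel. Curves on surfaces have been used to compute Koszul duals of directed algebras in \cite{Su}, and growth rates of autoequivalences in \cite{DHKK}. The additional point here is that the simple modules are also represented by curves, so that Betti numbers become intersection numbers.

Our answer is a criterion rather than a list of permutations, and we prove nothing about posets of dimension three or more. We also do not prove that, in Theorem~\ref{intro.weights}, the algebra $kX_w$ is derived equivalent to the directed Fukaya category of $f$.

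\medskip

The sections are arranged in the following way.

Section~\ref{sec.background} collects what we need on fractionally Calabi--Yau algebras, posets and Fukaya categories.

In Section~\ref{sec.surface} we construct the surface, and a functor from the derived category of the poset to its Fukaya category.

Theorem~\ref{intro.betti} is proved in Section~\ref{sec.betti}.

In Section~\ref{sec.fcy} we deduce Theorems~\ref{intro.criterion} and~\ref{intro.weights}.

The lattices of Theorem~\ref{intro.example} are treated in Section~\ref{sec.example}.

\subsection*{Notation}
The letter $k$ denotes an arbitrary field, and $D=\Hom_k(-,k)$. Modules are finite dimensional right modules, and $\Dd^b(A)$ is their bounded derived category. We write $\Hom^*(M,N)=\bigoplus_i\Hom(M,N[i])$. Posets are finite, and surfaces are compact and oriented. The geometric intersection number of two curves is denoted by $I(V,W)$. For $u\in F$, we let $|u|_y$ be the number of letters $g_y^{\pm1}$ in a cyclically reduced word conjugate to $u$, and we put $\|u\|=\sum_y|u|_y$.

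\section{Background}\label{sec.background}

In this section we fix our conventions and state the results on which the proofs rely.

\subsection{Fractionally Calabi--Yau algebras}

Let $A$ be a basic finite dimensional algebra of finite global dimension. The Serre functor of $\Dd^b(A)$ is $\nu=-\otimes^{\mathbf L}_ADA$. We denote by $\Phi$ the induced automorphism of $K_0(A)$, so that $-\Phi$ is the Coxeter transformation.

\begin{definition}[\cite{HI}]
The algebra $A$ is \emph{twisted fractionally Calabi--Yau} if $\nu^m\simeq[l]\circ\sigma^*$ for some integers $m>0$ and $l$ and some automorphism $\sigma$ of $A$. It is \emph{fractionally Calabi--Yau} if this holds with $\sigma=\mathrm{id}$ for some $m$ and $l$. The rational number $l/m$ is the \emph{Calabi--Yau dimension}.
\end{definition}

An algebra is \emph{periodic} if, as a bimodule, it is isomorphic to one of its positive syzygies.

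\begin{theorem}[\cite{CDIM}]\label{thm.cdim}
Let $A$ be a finite dimensional algebra whose semisimple quotient is separable. The trivial extension $A\ltimes DA$ is periodic if and only if $A$ has finite global dimension and is fractionally Calabi--Yau.
\end{theorem}

\subsection{Posets of dimension two}

Let $w$ be a permutation of $\{1,\dots,n\}$, and let $A=kX_w$ be the incidence algebra. Our convention is that the projectives $P_x=e_xA$ satisfy $\Hom(P_x,P_y)=k$ if $x\preceq y$, and $\Hom(P_x,P_y)=0$ otherwise. Let $S_x$ be the top of $P_x$. For $M\in\Dd^b(A)$ we put
\[ \beta_y(M)=\dim\Hom^*(M,S_y). \]
This is the total multiplicity of $P_y$ in the minimal complex of projectives isomorphic to $M$.

In the basis $[P_1],\dots,[P_n]$ the Euler form $\chi$ has the upper unitriangular matrix $C$ with $C_{xy}=[x\preceq y]$. Serre duality gives $\Phi=C^{-1}C^T$.

\begin{lemma}\label{lem.abelian}
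Identify the abelianization of $F$ with $K_0(A)$ by $g_x\mapsto[P_x]$. Then $c_w$ induces $\Phi$.
\end{lemma}

\begin{proof}
We have $[w(x)>w(y)]-[x<y]=C_{yx}-C_{xy}$. So $t_x$ changes only the coordinate $x$ of a vector $v$, by adding $\sum_y(C_{yx}-C_{xy})v_y$ to it. Hence $u=t_1\cdots t_n(v)$ satisfies
\[ u_x=v_x+\sum_{y<x}C_{yx}v_y-\sum_{y>x}C_{xy}u_y . \]
This says that $Cu=C^Tv$.
\end{proof}

\subsection{Fukaya categories of surfaces}\label{sub.fukaya}

Consider a surface with boundary, together with a Liouville form $\theta$ and a nowhere vanishing vector field. A \emph{brane} will mean a non-separating simple closed curve $V$ with $\int_V\theta=0$, equipped with the following data.
\begin{itemize}
\item A \emph{grading}: a continuous function $\alpha_V\colon V\to\mathbb R$ such that $\pi\alpha_V$ is, modulo $\pi$, the angle from the vector field to the tangent line of $V$.
\item The non-trivial spin structure, which we record by one marked point on $V$.
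\end{itemize}
Branes are objects of the Fukaya $A_\infty$-category $\Ff$ over $k$ \cite[Section~12]{Se2}. We write $\Dd\Ff=H^0\Tw\Ff$. The shift of a brane is obtained by changing its grading by a constant.

The positive Dehn twist along $V$ is denoted by $\tau_V$; it makes a path turn right when it meets $V$. We choose it to be exact symplectic and supported near $V$. We give it the grading which is trivial away from $V$ (see \cite{Se4}), so that it acts on branes. We use the following facts.

\begin{enumerate}
\item[(F1)] (\cite[Section~13b]{Se2}, \cite[Section~7]{Se3}.) For transverse branes, $\Hom^*(V,W)$ is the cohomology of a complex with basis $V\cap W$. A point $z$ has degree $\lfloor\alpha_W(z)-\alpha_V(z)\rfloor+1$. For $V_0,V_1,V_2$ in general position, the composition
\[ \Hom^*(V_1,V_2)\otimes\Hom^*(V_0,V_1)\to\Hom^*(V_0,V_2) \]
is the signed count of immersed triangles with convex corners whose sides, in anticlockwise order, lie on $V_0,V_1,V_2$. A triangle which avoids the marked points and has three corners of even degree has sign $+1$.
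\item[(F2)] (Isotopy invariance; see \cite{Se2,dSRS}.) Branes which are isotopic as graded curves are isomorphic. If the curves underlying $V$ and $W$ are not isotopic, then $\dim\Hom^*(V,W)=I(V,W)$.
\item[(F3)] (\cite[Section~12]{Se2}.) We have $\Hom^*(V,V)=k\cdot\mathrm{id}\oplus\Hom^1(V,V)$, the second summand is one-dimensional, and composition
\[ \Hom^{1-i}(W,V)\otimes\Hom^i(V,W)\to\Hom^1(V,V) \]
is a perfect pairing.
\item[(F4)] (\cite[Corollary~17.17]{Se2}.) In $\Dd\Ff$ the brane $\tau_VW$ is isomorphic to the cone of the evaluation map $\Hom^*(V,W)\otimes V\to W$.
\end{enumerate}

\section{The surface of a two-dimensional poset}\label{sec.surface}

We now attach a surface with $n$ curves to the permutation $w$. We identify $c_w$ with a product of Dehn twists, and $kX_w$ with a directed subcategory of the Fukaya category.

\subsection{Construction}

In the rectangle $R=[0,1]\times[0,n+1]$, let $\ell_x$ be the straight segment from $(0,x)$ to $(1,n+1-w(x))$. We move the endpoints slightly, so that no three segments have a common point. For $x<y$, the segments $\ell_x$ and $\ell_y$ cross if and only if $w(x)<w(y)$, that is, if and only if $x\prec y$. In this case $\ell_x$ has the larger slope.

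For each $x$ we attach a band $B_x$ to $R$ at the two endpoints of $\ell_x$, compatibly with the orientation. Let $\Sigma$ be the resulting surface. The union of $\ell_x$ with the core of $B_x$ is a simple closed curve $L_x$, which we take to be smooth. We orient it from left to right along $\ell_x$. We write
\[ \tau_x=\tau_{L_x}\qquad\text{and}\qquad\varphi=\tau_1\circ\cdots\circ\tau_n. \]
These maps are supported in the interior of $\Sigma$.

Let $\gamma_x$ be an arc running across $B_x$. We attach a further band $H_x$ at the two endpoints of $\gamma_x$, again compatibly with the orientation, and call the resulting surface $\Sh$. The union of $\gamma_x$ with the core of $H_x$ is a simple closed curve $K_x$. It meets $L_x$ once, and it is disjoint from $L_y$ for $y\neq x$. In particular all these curves are non-separating in $\Sh$.

The $2n$ curves $L_x$, $K_x$ form a basis of $H_1(\Sh)$. We may therefore add a closed form to a given Liouville form so that all of them become exact. The sum is again a Liouville form once a sufficiently long collar has been attached to the boundary.

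We extend the horizontal vector field of $R$ over the bands $B_x$, and then over the bands $H_x$, so that all $L_x$ and $K_x$ have winding number zero. We grade $L_x$ so that $\alpha_{L_x}$ takes values in $(-\frac12,\frac12)$ along $\ell_x$, and we put its marked point in $B_x$. The $K_x$ are made into branes in any way. From now on $\Ff$ is the Fukaya category of $\Sh$.

\subsection{Curves and words}

Choose a base point on the bottom edge of $R$. Recording the bands through which a loop passes identifies $\pi_1(\Sigma)$ with $F$. The letter $g_x$ stands for a passage through $B_x$ in the direction of $L_x$.

\begin{lemma}\label{lem.monodromy}
The twist $\tau_x$ induces $t_x$ on $F$. Hence $\varphi$ induces $c_w$.
\end{lemma}

\begin{proof}
Represent $g_y$ by a loop which goes up just inside the right edge of $R$, passes through $B_y$ without crossing $L_y$, and comes down just inside the left edge. On the way up it crosses $\ell_x$ if and only if $w(x)>w(y)$. On the way down it crosses $\ell_x$ if and only if $x<y$. Turning right at an upward crossing inserts the letter $g_x$. Turning right at a downward crossing inserts $g_x^{-1}$. This is formula \eqref{eq.twist}.
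\end{proof}

\begin{lemma}\label{lem.word}
Let $V\subset\Sigma$ be a simple closed curve which represents the conjugacy class of $u\neq1$. Then $V$ is not isotopic to $K_y$ in $\Sh$, and $I(V,K_y)=|u|_y$.
\end{lemma}

\begin{proof}
The first claim holds because $K_y$ passes once through $H_y$, while $V$ avoids $H_y$.

Isotope $V$ in $\Sigma$ so that it meets $\bigcup_x\gamma_x$ in as few points as possible. Cutting $\Sigma$ along these arcs leaves a disc. If the word read along $V$ were not cyclically reduced, some arc of $V$ in this disc would have both ends on the same side of the same $\gamma_x$. An innermost such arc could be pushed across $\gamma_x$, contrary to minimality. So the word is cyclically reduced, and $V$ meets $K_y$ in $|u|_y$ points.

By the bigon criterion \cite[Proposition~1.7]{FM}, it remains to show that $V$ and $K_y$ bound no bigon in $\Sh$. The boundary of a bigon is null-homotopic, so its side on $K_y$ does not pass through $H_y$, and lies in $\gamma_y$. Since $\pi_1(\Sigma)$ is a free factor of $\pi_1(\Sh)$, this boundary is also null-homotopic in $\Sigma$. Then a lift of $V$ to the universal cover of $\Sigma$ crosses some lift of $\gamma_y$ twice. This is impossible, because a cyclically reduced word describes a geodesic in the tree dual to the lifts of the arcs $\gamma_x$.
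\end{proof}

\subsection{The incidence algebra as a directed category}

\begin{proposition}\label{prop.functor}
Let $A=kX_w$. There is a triangle functor $\rho\colon\Dd^b(A)\to\Dd\Ff$ with the following properties.
\begin{enumerate}
\item We have $\rho P_x\simeq L_x$ for all $x$.
\item For $x<y$, the map $\Hom^*(P_x,P_y)\to\Hom^*(L_x,L_y)$ is bijective.
\item We have $\beta_y(M)=\dim\Hom^*(\rho M,K_y)$ for all $M\in\Dd^b(A)$ and all $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Aa$ be the directed $A_\infty$-subcategory of $\Ff$ on $L_1,\dots,L_n$ \cite[Section~5n]{Se2}. Its morphism complex from $L_x$ to $L_y$ is that of $\Ff$ if $x<y$, is $k\cdot\mathrm{id}$ if $x=y$, and is zero if $x>y$. It comes with an $A_\infty$-functor $\iota\colon\Aa\to\Ff$. We compute $H^*\Aa$.

Let $x<y$. If $x$ and $y$ are incomparable, then $L_x$ and $L_y$ are disjoint. If $x\prec y$, they meet in a single point $a_{xy}$, at which $-1<\alpha_{L_y}-\alpha_{L_x}<0$. By (F1), $\Hom^*(L_x,L_y)$ is then spanned by $a_{xy}$, in degree $0$.

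Let $x\prec y\prec z$, and consider an immersed triangle with sides on $L_x$, $L_y$, $L_z$. Lift it to the universal cover, which consists of copies of $R$ joined by bands in the pattern of a tree. The three sides lie on lifts of the three curves, and these lifts determine three lines in the tree. The lines meet pairwise, so they have a common vertex. No two of them share an edge, so this is the only vertex shared by any two of them. Hence the three corners lie in one copy of $R$, and our triangle is the Euclidean triangle bounded by $\ell_x$, $\ell_y$ and $\ell_z$.

The slopes of $\ell_x,\ell_y,\ell_z$ are decreasing, so the sides of this Euclidean triangle occur in this order anticlockwise. It avoids the marked points, and its corners have degree $0$. So (F1) gives $a_{yz}\circ a_{xy}=a_{xz}$.

Thus $H^*\Aa$ is concentrated in degree $0$, and it is isomorphic to the full subcategory of $A$-modules on $P_1,\dots,P_n$. A minimal model of $\Aa$ has no higher products, for degree reasons. Since $A$ has finite global dimension, we obtain $H^0\Tw\Aa\simeq\Dd^b(A)$. Let $\rho$ be the functor induced by $\iota$. It satisfies (1) and (2) by construction.

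For (3), pull back the Yoneda module of $K_y$ along $\iota$. This gives an $\Aa$-module $Y$ such that $\Hom^*(M,Y)\simeq\Hom^*(\rho M,K_y)$ for every twisted complex $M$ over $\Aa$. Its cohomology at $L_x$ is $\Hom^*(L_x,K_y)$, which has dimension one for $x=y$ and vanishes otherwise. So $Y$ corresponds to a complex of $A$-modules whose total cohomology is $S_y$, that is, to a shift of $S_y$.
\end{proof}

\section{The Serre functor and word length}\label{sec.betti}

The goal of this section is Theorem~\ref{thm.betti}. The functor $\rho$ is not fully faithful, but it is so in the forward direction of an exceptional collection. We check that this property survives mutation, and then obtain the Serre functor as a composition of mutations.

\subsection{Mutations}

In an exceptional collection $(E_1,\dots,E_n)$ we have $\Hom^*(E_j,E_i)=0$ for $i<j$. For an exceptional pair $(E,E')$ we put
\[ \mathsf L_EE'=\Cone\big(\Hom^*(E,E')\otimes E\to E'\big). \]
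Replacing two neighbours $(E,E')$ in a full exceptional collection by $(\mathsf L_EE',E)$ gives another full exceptional collection \cite{Bo}.

\begin{definition}
A full exceptional collection $(E_1,\dots,E_n)$ in $\Dd^b(A)$ is \emph{represented} by branes $(V_1,\dots,V_n)$ if $\rho E_i\simeq V_i$ for all $i$, and $\rho$ induces a bijection $\Hom^*(E_i,E_j)\to\Hom^*(\rho E_i,\rho E_j)$ for all $i<j$.
\end{definition}

The next lemma is Seidel's \cite{Se1}. We include the argument, because we need to keep track of the functor $\rho$.

\begin{lemma}\label{lem.mutation}
If $(E_1,\dots,E_n)$ is represented by $(V_1,\dots,V_n)$, then the mutated collection $(\dots,\mathsf L_{E_i}E_{i+1},E_i,\dots)$ is represented by $(\dots,\tau_{V_i}V_{i+1},V_i,\dots)$.
\end{lemma}

\begin{proof}
Write $E=E_i$, $E'=E_{i+1}$, $V=V_i$, $V'=V_{i+1}$ and $G=\mathsf L_EE'$. Let $H=\Hom^*(E,E')$, which $\rho$ identifies with $\Hom^*(V,V')$. The functor $\rho$ takes the triangle
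\[ H\otimes E\to E'\to G\to H\otimes E[1] \]
to a triangle on the evaluation map $H\otimes V\to V'$. By (F4) we get $\rho G\simeq\tau_VV'$. The five lemma shows that $\rho$ is bijective on $\Hom^*(E_j,G)$ for $j<i$, and on $\Hom^*(G,E_j)$ for $j>i+1$.

It remains to consider $\Hom^*(G,E)$. Since $\Hom^*(E',E)=0$, the connecting map $DH\to\Hom^{*+1}(G,E)$ is bijective. In $\Dd\Ff$ we have a long exact sequence
\[ \cdots\to\Hom^*(V',V)\xrightarrow{\;s\;}DH\otimes\Hom^*(V,V)\xrightarrow{\;\partial\;}\Hom^{*+1}(\rho G,V)\to\cdots \]
By (F3), the composition of $s$ with the projection onto $DH\otimes\Hom^1(V,V)$ is bijective. So $s$ is injective, and its image is a complement of $DH\otimes\mathrm{id}$. Hence $\partial$ is surjective, and it restricts to a bijection $DH\otimes\mathrm{id}\to\Hom^{*+1}(\rho G,V)$. As $\rho$ commutes with connecting maps, it is bijective on $\Hom^*(G,E)$.
\end{proof}

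\begin{proposition}\label{prop.serre}
For all $N\ge0$ and all $x$ we have $\rho(\nu^NP_x)\simeq\varphi^NL_x$.
\end{proposition}

\begin{proof}
Suppose that $(E_1,\dots,E_n)$ is represented by $(V_1,\dots,V_n)$, and that $\tau_{V_1}\cdots\tau_{V_n}=\varphi$. By Proposition~\ref{prop.functor}, this holds for $(P_1,\dots,P_n)$ and $(L_1,\dots,L_n)$.

Put $G=\mathsf L_{E_1}\cdots\mathsf L_{E_{n-1}}E_n$. The right orthogonal of $E_1,\dots,E_{n-1}$ is generated by the exceptional object $G$. It contains the indecomposable object $\nu E_n$, which is therefore a shift of $G$. Both $\Hom^*(E_n,G)$ and $\Hom^*(E_n,\nu E_n)$ are one-dimensional and lie in degree $0$. So $G\simeq\nu E_n$.

Put $\psi=\tau_{V_1}\cdots\tau_{V_{n-1}}$. Applying Lemma~\ref{lem.mutation} $n-1$ times, we find that $(\nu E_n,E_1,\dots,E_{n-1})$ is represented by $(\psi V_n,V_1,\dots,V_{n-1})$. By (F3) and (F4) we have $\tau_{V_n}V_n\simeq V_n$, and so $\psi V_n\simeq\varphi V_n$. Choosing $\tau_{\psi V_n}=\psi\tau_{V_n}\psi^{-1}$, we see that the product of the twists along the new collection is $\psi\tau_{V_n}=\varphi$ again.

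The step can therefore be repeated. After $nN$ steps we conclude that $(\nu^NP_1,\dots,\nu^NP_n)$ is represented by $(\varphi^NL_1,\dots,\varphi^NL_n)$.
\end{proof}

\subsection{Betti numbers}

\begin{theorem}\label{thm.betti}
For every field $k$, every permutation $w$, all $x,y$ and all $N\ge0$ we have
\[ \beta_y(\nu^NP_x)=|c_w^N(g_x)|_y . \]
\end{theorem}

\begin{proof}
The curve $\varphi^NL_x$ lies in $\Sigma$. By Lemma~\ref{lem.monodromy} it represents the conjugacy class of $c_w^N(g_x)$. Therefore
\begin{align*}
\beta_y(\nu^NP_x)&=\dim\Hom^*(\rho\nu^NP_x,K_y)&&\text{by Proposition~\ref{prop.functor},}\\
&=\dim\Hom^*(\varphi^NL_x,K_y)&&\text{by Proposition~\ref{prop.serre},}\\
&=|c_w^N(g_x)|_y&&\text{by (F2) and Lemma~\ref{lem.word}.}\qedhere
\end{align*}
\end{proof}

\begin{example}
Let $w=(2,1,4,3,6,5)$. Then $X_w$ is the ordinal sum of the antichains $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. Formula \eqref{eq.twist} gives
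\[ c_w(g_1)=g_5\,g_4^{-1}\,g_1\,g_2\,g_3^{-1}\,g_6\,g_2^{-1}. \]
The minimal projective resolution of the injective module $\nu P_1$ is
\[ 0\to P_1\oplus P_2\to P_2\oplus P_3\oplus P_4\to P_5\oplus P_6 . \]
The two copies of $P_2$ cancel in the Grothendieck group, but the letters $g_2$ and $g_2^{-1}$ do not cancel in the free group.
\end{example}

\section{Fractionally Calabi--Yau posets}\label{sec.fcy}

Throughout this section $X_w$ is connected, $n\ge2$ and $A=kX_w$. This is no real restriction: a product of algebras is fractionally Calabi--Yau if and only if all factors are, with the same dimension. An isotopy of $\Sigma$ is called \emph{free} if it may move points of the boundary.

\subsection{Growth of the Serre functor}

Let $b(N)=\sum_y\beta_y(\nu^NA)$. We write $b(N)\asymp b'(N)$ if the ratio of the two sides stays between two positive constants for $N\ge1$.

\begin{proposition}\label{prop.growth}
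Exactly one of the following holds.
\begin{enumerate}
\item The automorphism $c_w$ has finite order in $\Out(F)$, and $b(N)$ is bounded.
\item We have $b(N)\asymp N$.
\item We have $b(N)\asymp\lambda^N$, where $\lambda>1$ is the largest dilatation of a pseudo-Anosov piece of $\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the $L_x$ fill $\Sigma$. They are pairwise in minimal position, since any two meet at most once. As $X_w$ is connected, so is $\bigcup_x\ell_x$. Hence each component of its complement in $R$ is a convex polygon which meets $\partial R$ in at most one arc. It follows that the components of $\Sigma\setminus\bigcup_xL_x$ are discs and annuli along $\partial\Sigma$. So every essential non-peripheral simple closed curve has positive intersection number with some $L_x$.

By Theorem~\ref{thm.betti} we have $b(N)=\sum_x\|c_w^N(g_x)\|$. An automorphism changes lengths by bounded factors, so we may pass to a power of $\varphi$. The Euler characteristic $1-n$ of $\Sigma$ is negative. By the Nielsen--Thurston classification, some power $\varphi^r$ is freely isotopic to a map of the following form. It preserves the pieces obtained by cutting along some disjoint essential non-peripheral curves, it is the identity or pseudo-Anosov on each piece, and it may twist along the cutting curves.

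The growth of the length of a curve under such a map is known (see \cite{FLP,Le}). If the curve cannot be isotoped off all pseudo-Anosov pieces, its length is comparable to the powers of the largest dilatation of a piece which it meets essentially. Otherwise the length grows linearly if the curve crosses a cutting curve with non-zero twist, and it is constant if it does not.

Since the $L_x$ fill $\Sigma$, every pseudo-Anosov piece and every cutting curve is met essentially by one of them. We are thus in case (3) if there is a pseudo-Anosov piece, and in case (2) if there is none but there is a non-zero twist. In the remaining case $\varphi^r$ is freely isotopic to the identity. Then $c_w^r$ is inner, and we are in case (1).
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm.criterion}
The following are equivalent.
\begin{enumerate}
\item The algebra $A$ is fractionally Calabi--Yau.
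\item The algebra $A$ is twisted fractionally Calabi--Yau.
\item The trivial extension of $A$ is periodic.
\item The automorphism $c_w$ has finite order in $\Out(F)$.
\end{enumerate}
In this case the order $h$ of $c_w$ in $\Out(F)$ is the order of $\Phi$. Moreover there is an integer $l\ge0$, independent of $k$, such that $\nu^hP_x\simeq P_x[l]$ for all $x$ and $\nu^{2h}\simeq[2l]$.
\end{theorem}

\begin{proof}
The equivalence $(1)\Leftrightarrow(3)$ is Theorem~\ref{thm.cdim}, and $(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(4)$: Some $\nu^mA$ with $m>0$ is a shift of $A$. So $b(N)$ is bounded, and Proposition~\ref{prop.growth} applies.

$(4)\Rightarrow(1)$: The element $c_w^h(g_x)$ is conjugate to $g_x$. By Theorem~\ref{thm.betti} we have $\nu^hP_x\simeq P_x[l_x]$ for some integers $l_x$. If $x\prec y$, then $\Hom^*(P_x,P_y)$ is non-zero and concentrated in degree $0$. Since $\nu^h$ is an equivalence, we get $l_x=l_y$. As $X_w$ is connected, all the $l_x$ are equal. They are non-negative, because $\nu$ is a left derived functor. This argument is valid over every field, and we use that to remove the twist.

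Let $\Lambda=\ZZ X_w$. Let $M$ be the $h$-th derived tensor power over $\Lambda$ of the bimodule $\Hom_\ZZ(\Lambda,\ZZ)$. The ring $\Lambda$ has finite global dimension, so $M$ is perfect over $\ZZ$. For every field $k$, the complex $M\otimes^{\mathbf L}_\ZZ k$ is the bimodule complex inducing $\nu^h$ on $\Dd^b(kX_w)$.

For each prime $p$, the complex $M\otimes^{\mathbf L}_\ZZ\FF_p$ has cohomology in a single degree. Hence $M\otimes\ZZ_{(p)}$ is quasi-isomorphic to a free $\ZZ_{(p)}$-module placed in that degree. This degree can be read off over $\mathbb Q$, so it does not depend on $p$. Therefore $M\simeq B[l]$, where $B$ is a $\Lambda$-bimodule which is free of finite rank over $\ZZ$. For all $x$ and $p$ we have $e_xB\otimes\FF_p\simeq e_x\Lambda\otimes\FF_p$ as right modules.

In particular $e_xBe_x$ has rank one. Choose a generator $v_x$ of it, and put $v=\sum_xv_x$. The map $\Lambda\to B$, $a\mapsto va$, is bijective modulo every prime, hence bijective. So there is a ring endomorphism $\sigma$ of $\Lambda$ with $av=v\sigma(a)$, and it fixes every $e_x$. It is bijective modulo every prime, because $\nu^h$ is fully faithful. Thus $\sigma$ is an automorphism. Each $e_x\Lambda e_y$ has rank at most one, so $\sigma$ acts on it by $\pm1$. We conclude that $\sigma^2=\mathrm{id}$, and hence that $B\otimes_\Lambda B\simeq\Lambda$ as bimodules. Tensoring with $k$ gives $\nu^{2h}\simeq[2l]$.

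Finally, the kernel of $\Out(F)\to\mathrm{GL}_n(\ZZ)$ is torsion-free \cite{BT}. By Lemma~\ref{lem.abelian}, the order of $\Phi$ is therefore $h$.
\end{proof}

\subsection{Weights}

Let the circle act on $\mathbb C^2$ by $t\cdot(z_1,z_2)=(t^pz_1,t^qz_2)$, with $p$ and $q$ positive and coprime. An orbit in $S^3$ whose stabilizer has order $a$ is the link of an irreducible weighted homogeneous polynomial of degree $pq/a$. This polynomial is $z_1$, $z_2$, or $z_1^q-\kappa z_2^p$ with $\kappa\neq0$. Its degree is the linking number of the orbit with a generic orbit. A reduced weighted homogeneous polynomial of degree $h$ has Milnor number $(h-p)(h-q)/pq$ \cite{MO}.

\begin{theorem}\label{thm.weights}
Assume that $A$ is fractionally Calabi--Yau, and let $h$ and $l$ be as in Theorem~\ref{thm.criterion}. Then there are coprime positive weights $p,q$ and a reduced weighted homogeneous polynomial $f\in\mathbb C[z_1,z_2]$ of degree $h$, whose monodromy has the same characteristic polynomial as $\Phi$. We have
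\[ n=\frac{(h-p)(h-q)}{pq}\qquad\text{and}\qquad l=2(h-p-q). \]
\end{theorem}

\begin{proof}
\emph{The open book.} Put $\Sigma_x=R\cup B_1\cup\dots\cup B_x$. The pair $(\Sigma_x,\tau_1\cdots\tau_x)$ is the positive stabilization of $(\Sigma_{x-1},\tau_1\cdots\tau_{x-1})$ along the arc $\ell_x$. Stabilization does not change the underlying $3$-manifold, and $\Sigma_0$ is a disc. So $(\Sigma,\varphi)$ is an open book decomposition of $S^3$.

\emph{The boundary.} Since $c_w$ has order $h$ in $\Out(F)$, Nielsen's theorem \cite[Chapter~7]{FM} shows that $\varphi$ is freely isotopic to a diffeomorphism $\varphi_0$ of order $h$. We have $h\ge2$. Indeed, otherwise $DA\simeq A$, so $A$ would be self-injective of finite global dimension, hence semisimple.

Let $\partial_1,\dots,\partial_s$ be the boundary circles of $\Sigma$. The map $\varphi_0$ preserves each of them. It rotates each with order exactly $h$, because a periodic orientation-preserving map which fixes a boundary circle pointwise is the identity. Relative to the boundary, $\varphi^h$ is isotopic to a product $\Theta=\prod_jT_j^{a_j}$, where $T_j$ is the positive twist in a collar of $\partial_j$. Here $a_j/h$ is the fractional Dehn twist coefficient of $\varphi$ at $\partial_j$. Up to sign and modulo $1$, it is the rotation number of $\varphi_0$ on $\partial_j$. So $a_j$ is coprime to $h$, and in particular non-zero. A product of positive Dehn twists is right-veering, so its fractional Dehn twist coefficients are non-negative \cite{HKM}. Thus $a_j>0$ for all $j$.

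\emph{The polynomial.} The suspension flow of $\varphi_0$ is a circle action on the complement of a neighbourhood of the binding. Near the $j$-th component of the binding, an orbit runs $a_j$ times along this component. So the action extends to $S^3$ without fixed points, and the $j$-th component is an orbit with stabilizer of order $a_j$. As all $a_j$ have the same sign, the action orients all components of the binding in the same way relative to $\partial\Sigma$.

By Seifert's classification (see \cite{Or}), a diffeomorphism of $S^3$, possibly reversing the orientation, takes this action to the linear action with some coprime positive weights $p,q$. Let $f$ be the product of the equations of the $s$ orbits which form the binding. Its degree is the linking number of the binding with a generic orbit. Such an orbit meets a page in $h$ points, all of the same sign. So $f$ has degree $h$, that is,
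\begin{equation}\label{eq.degree}
\sum_j\frac1{a_j}=\frac h{pq}.
\end{equation}
The characteristic polynomial of the monodromy of a fibred link is its Alexander polynomial. This is unchanged by taking the mirror image, and by reversing all components. By Lemmas~\ref{lem.abelian} and~\ref{lem.monodromy}, the map $\Phi$ and the monodromy of $f$ therefore have the same characteristic polynomial. Comparing degrees gives the formula for $n$, which we rewrite as
\begin{equation}\label{eq.milnor}
n-1=\frac{h(h-p-q)}{pq}.
\end{equation}

\emph{The shift.} By Proposition~\ref{prop.serre} we have $\varphi^hL_x\simeq L_x[l]$. Transport the grading of $\varphi^h$ along the isotopy to $\Theta$. It remains trivial outside $\Sigma$. On the part of $\Sigma$ inside the collars, $\Theta$ is the identity map, so its grading is a constant shift there. By (F2) this shift is $[l]$.

Let $\omega_j$ be the winding number of $\partial_j$ with respect to the vector field, counted in half turns. The map $\Theta$ winds an arc crossing the $j$-th collar $a_j$ times around $\partial_j$. Following the grading along this arc gives $l=\varepsilon a_j\omega_j$, where the sign $\varepsilon$ does not depend on $j$. The Poincar\'e--Hopf theorem gives $\sum_j\omega_j=2(1-n)$. Hence
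\[ l\sum_j\frac1{a_j}=\pm2(n-1). \]
By \eqref{eq.degree} and \eqref{eq.milnor} we obtain $l=\pm2(h-p-q)$. The sign is $+$, since $l\ge0$, and $h-p-q>0$ by \eqref{eq.milnor}.
\end{proof}

\begin{corollary}\label{cor.bound}
If $A$ is fractionally Calabi--Yau, then its Calabi--Yau dimension is less than $2$, and the order of $\Phi$ is at most $2n+2$. Consequently $A$ is fractionally Calabi--Yau if and only if $\nu^NA$ is a shift of $A$ for some $N$ with $1\le N\le2n+2$.
\end{corollary}

\begin{proof}
The dimension is $l/h=2-2(p+q)/h$. To bound $h$, write $f=z_1^{\epsilon_1}z_2^{\epsilon_2}f'$, where $\epsilon_1,\epsilon_2\in\{0,1\}$ and $f'$ has $r$ irreducible factors of degree $pq$. By \eqref{eq.milnor} we have $n-1=h\delta$, where
\[ \delta=r-\frac{1-\epsilon_1}q-\frac{1-\epsilon_2}p>0. \]
In particular $r\ge1$.

Suppose that $r=1$ and $\epsilon_1=\epsilon_2=0$. Then $p,q\ge2$, $h=pq$ and $n=(p-1)(q-1)$. So $2n+2-h=(p-2)(q-2)\ge0$.

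In all other cases we have $\delta\ge\frac12$. Indeed, $\delta$ is a positive integer if $p=q=1$. If $r\ge2$ and $pq>1$, then $\delta\ge2-1-\frac12$. If $r=1$, then $\delta$ is one of $1$, $1-1/p$ and $1-1/q$, and it is positive. So $h\le2(n-1)$ in these cases.

The last claim follows from Theorem~\ref{thm.criterion} and Proposition~\ref{prop.growth}.
\end{proof}

\begin{example}
For a chain with an even number $n$ of elements we have $f=z_1^{n+1}+z_2^2$, with $p=2$, $q=n+1$ and $h=2n+2$. So the bound on the order of $\Phi$ is attained. Theorem~\ref{thm.weights} gives the familiar dimension $(n-1)/(n+1)$.
\end{example}

\section{Distributive lattices with periodic Coxeter transformation}\label{sec.example}

In this last section we show that $c_w$ cannot be replaced by its abelianization in Theorem~\ref{thm.criterion}. For a poset $Y$ we write $\Delta_Y(t)=\det(t-\Phi)=\det(tC-C^T)$.

\begin{lemma}\label{lem.top}
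Let $Y$ be a poset with a maximum $m$, and let $X$ be obtained from $Y$ by adjoining a new maximum $\infty$. Then
\[ \Delta_X(t)=\Delta_Y(t)\Big(t-1+t\sum_{j\ge1}\chi(P_m,\nu^jP_m)\,t^{-j}\Big), \]
where $\chi$ and $\nu$ are taken over $kY$.
\end{lemma}

\begin{proof}
We use the basis of $K_0(kX)$ formed by the $[P_y]$ with $y\in Y$, and by $[S_\infty]=[P_\infty]-[P_m]$. We have $\chi(P_y,S_\infty)=0$, $\chi(S_\infty,P_y)=-[y=m]$ and $\chi(S_\infty,S_\infty)=1$. Taking a Schur complement gives $\Delta_X=\Delta_Y\cdot(t-1+tG)$, where $G$ is the $(m,m)$ entry of
\[ (tC-C^T)^{-1}=\sum_{j\ge1}t^{-j}\,\Phi^{j-1}C^{-1}, \]
and $C$ and $\Phi$ belong to $Y$. Column $m$ of $C^{-1}$ is $[S_m]=[\nu P_m]$. Since $m$ is maximal, the coordinate $m$ of a class $v$ is $\chi(P_m,v)$. So $G=\sum_{j\ge1}\chi(P_m,\nu^jP_m)t^{-j}$.
\end{proof}

\begin{theorem}\label{thm.example}
Let $a,b\ge2$ be coprime. Let $Y$ be the product of two chains with $2a-1$ and $2b-1$ elements, and let $X$ be obtained from $Y$ by adjoining a new maximum. Then the Coxeter transformation of the distributive lattice $X$ has finite order, but $kX$ is not twisted fractionally Calabi--Yau for any field $k$.
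\end{theorem}

\begin{proof}
Consider first the chain $1<\dots<s-1$, where $s\ge4$ is even, and put $m=s-1$. We have $\nu^jP_m\simeq S_{s-j}[j-1]$ for $1\le j\le s-1$, and $\nu^sP_m\simeq P_m[s-2]$. So $\chi(P_m,\nu^jP_m)$ is $1$ if $j\equiv0,1\pmod s$, and $0$ otherwise. The eigenvalues of $\Phi$ are the $s$-th roots of unity other than $-1$, each occurring once.

Put $r=2ab$. The algebra $kY$ is the tensor product of the algebras of the chains with $s=2a$ and $s=2b$. Multiplying eigenvalues gives
\[ \Delta_Y(t)=\frac{(t^r-1)^2(t-1)}{(t^{2a}-1)(t^{2b}-1)}. \]
The Euler characteristics multiply as well. The residues of $j$ modulo $2a$ and modulo $2b$ have the same parity. Hence, for the maximum $m$ of $Y$, the number $\chi(P_m,\nu^jP_m)$ is $1$ if $j\equiv0,1\pmod r$, and $0$ otherwise. The sum in Lemma~\ref{lem.top} is therefore $(t^{r-1}+1)/(t^r-1)$, and
\[ \Delta_X(t)=\Delta_Y(t)\,\frac{t^{r+1}+1}{t^r-1}=\frac{(t-1)(t^r-1)(t^{r+1}+1)}{(t^{2a}-1)(t^{2b}-1)}. \]

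The only common root of $t^r-1$ and $t^{r+1}+1$ is $-1$, and neither $1$ nor $-1$ is a root of $\Delta_X$. So the roots of $\Delta_X$ are pairwise distinct roots of unity, and $\Phi$ has finite order. The roots include primitive roots of unity of orders $r$ and $2(r+1)$. Hence the order of $\Phi$ is $r(r+1)$.

The lattice $X$ is planar, so it has dimension two. It has $n=(2a-1)(2b-1)+1<2r$ elements. Since $r\ge12$, we have $r(r+1)>2n+2$. By Corollary~\ref{cor.bound} and Theorem~\ref{thm.criterion}, the algebra $kX$ is not twisted fractionally Calabi--Yau.
\end{proof}

\begin{remark}
The smallest of these lattices, with $a=2$ and $b=3$, has $16$ elements. Here $\Delta_X$ is the product of the $12$th and the $26$th cyclotomic polynomials, and $\Phi$ has order $156$. This is also the Alexander polynomial of the plane branch $(t^4,t^6+t^7)$. A'Campo \cite{AC} showed that the geometric monodromy of a branch with two Puiseux pairs has infinite order, although its homological monodromy has finite order. Theorem~\ref{thm.example} is the analogous phenomenon for lattices.
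\end{remark}

\begin{thebibliography}{DHKK}

\bibitem[AC]{AC} N.~A'Campo, \emph{Sur la monodromie des singularit\'es isol\'ees d'hypersurfaces complexes}, Invent. Math. \textbf{20} (1973), 147--169.

\bibitem[BFR]{BFR} K.~A.~Baker, P.~C.~Fishburn and F.~S.~Roberts, \emph{Partial orders of dimension 2}, Networks \textbf{2} (1972), 11--28.

\bibitem[BT]{BT} G.~Baumslag and T.~Taylor, \emph{The centre of groups with one defining relator}, Math. Ann. \textbf{175} (1968), 315--319.

\bibitem[Bo]{Bo} A.~I.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[CDIM]{CDIM} A.~Chan, E.~Darp\"o, O.~Iyama and R.~Marczinzik, \emph{Periodic trivial extension algebras and fractionally Calabi--Yau algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{58} (2025).

\bibitem[CIM]{CIM} A.~Chan, O.~Iyama and R.~Marczinzik, \emph{Fractionally Calabi--Yau algebras and cluster tilting}, arXiv:2604.19582.

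\bibitem[Ch]{Ch} F.~Chapoton, \emph{Posets and fractional Calabi--Yau categories}, preprint, 2023.

\bibitem[dSRS]{dSRS} V.~de~Silva, J.~W.~Robbin and D.~A.~Salamon, \emph{Combinatorial Floer homology}, Mem. Amer. Math. Soc. \textbf{230} (2014), no.~1080.

\bibitem[DHKK]{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Dynamical systems and categories}, Contemp. Math. \textbf{621} (2014), 133--170.

\bibitem[En]{En} H.~Enomoto, \emph{A counterexample to the periodicity conjecture for finite-dimensional algebras}, arXiv:2609.09732.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[Go]{Go} T.~Gottesman, \emph{Fractionally Calabi--Yau lattices that tilt to higher Auslander algebras of type A}, Adv. Math. \textbf{488} (2026), 110785.

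\bibitem[HI]{HI} M.~Herschend and O.~Iyama, \emph{$n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras}, Bull. Lond. Math. Soc. \textbf{43} (2011), 449--466.

\bibitem[Hi]{Hi} E.~Hironaka, \emph{Chord diagrams and Coxeter links}, J. London Math. Soc. \textbf{69} (2004), 243--257.

\bibitem[HKM]{HKM} K.~Honda, W.~H.~Kazez and G.~Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007), 427--449.

\bibitem[Kl]{Kl} M.~Kleinau, \emph{Cambrian lattices are fractionally Calabi--Yau via 2-cluster combinatorics}, arXiv:2603.23354.

\bibitem[La1]{La1} S.~Ladkani, \emph{On the periodicity of Coxeter transformations and the non-negativity of their Euler forms}, Linear Algebra Appl. \textbf{428} (2008), 742--753.

\bibitem[La2]{La2} S.~Ladkani, \emph{On derived equivalences of lines, rectangles and triangles}, J. Lond. Math. Soc. \textbf{87} (2013), 157--176.

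\bibitem[Le]{Le} G.~Levitt, \emph{Counting growth types of automorphisms of free groups}, Geom. Funct. Anal. \textbf{19} (2009), 1119--1146.

\bibitem[MO]{MO} J.~Milnor and P.~Orlik, \emph{Isolated singularities defined by weighted homogeneous polynomials}, Topology \textbf{9} (1970), 385--393.

\bibitem[Or]{Or} P.~Orlik, \emph{Seifert manifolds}, Lecture Notes in Math. \textbf{291}, Springer, 1972.

\bibitem[Ro]{Ro} B.~Rognerud, \emph{The bounded derived categories of the Tamari lattices are fractionally Calabi--Yau}, Adv. Math. \textbf{389} (2021), 107885.

\bibitem[Ru]{Ru} L.~Rudolph, \emph{Hopf plumbing, arborescent Seifert surfaces, baskets, espaliers, and homogeneous braids}, Topology Appl. \textbf{116} (2001), 255--277.

\bibitem[Se1]{Se1} P.~Seidel, \emph{Vanishing cycles and mutation}, European Congress of Mathematics, Vol.~II (Barcelona, 2000), Birkh\"auser, 2001, 65--85.

\bibitem[Se2]{Se2} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

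\bibitem[Se3]{Se3} P.~Seidel, \emph{Homological mirror symmetry for the genus two curve}, J. Algebraic Geom. \textbf{20} (2011), 727--769.

\bibitem[Se4]{Se4} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France \textbf{128} (2000), 103--149.

\bibitem[Su]{Su} S.~Sugiyama, \emph{Fukaya categories in Koszul duality theory}, preprint, 2017.

\end{thebibliography}

\end{document}
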